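\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\ii}{\mathbf i}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\Alg}{\mathcal A}
\newcommand{\Ex}{\mathcal E}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\sy}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the limit shape and GUE Tracy--Widom theorems of Borodin,
Corwin and Gorin for the stochastic six-vertex model in the quadrant. The probability of a
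configuration on a down-right cut is written as a product in an algebra with one quadratic
commutation rule, and this product formula leads directly to a determinant. The proof needs no
Yang--Baxter equation, inhomogeneous parameters, eigenfunctions or Schur functions, and its
asymptotic part reduces to one integral over a circle.
\end{abstract}

\title{Stochastic six-vertex model through a quadratic algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This article gives a short proof of the two main theorems of Borodin, Corwin and Gorin \cite{BCG}
on the stochastic six-vertex model, a random ensemble of lattice paths that goes back to Gwa and
Spohn \cite{GS}.

Throughout the text we fix $0<b_2<b_1<1$ and put
$$
 \tau=\frac{b_2}{b_1}\in(0,1),\qquad \kappa=\frac{1-b_1}{1-b_2}\in(0,1).
$$
The paths move up and to the right on $\Z_{>0}\times\Z_{>0}$, and an edge carries at most one of
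them. A path enters each vertex of the bottom row from below, and nothing enters from the left.
The vertices are resolved in increasing order of the sum of their coordinates, by independent
choices:
\begin{itemize}
\item if no path or two paths arrive at a vertex, then the same number leave it;
\item a lone path arriving from below continues up with probability $b_1$, and otherwise turns
right;
\item a lone path arriving from the left continues right with probability $b_2$, and otherwise
turns up.
\end{itemize}
The resulting law is the measure $\mathcal P(b_1,b_2)$ of \cite{BCG}.

For integers $N,M\ge0$ let $h(N,M)$ count the occupied edges among $(i,M)\to(i,M+1)$,
$1\le i\le N$. The \emph{height function} of \cite{BCG} is
$H(x,y)=h(\lfloor x\rfloor,\lceil y\rceil-1)$, for real $x,y>0$. The first theorem gives its limit
shape.

\begin{theorem}\label{T_LLN}
For all $x,y>0$, the ratio $H(Lx,Ly)/L$ converges in probability as $L\to\infty$ to
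$$
 \HH(x,y)=\begin{dcases}
 \frac{(\sqrt x-\sqrt{\kappa y})^2}{1-\kappa},& \kappa<x/y<\kappa^{-1},\\
 0,& x/y\le\kappa,\\
 x-y,& x/y\ge\kappa^{-1}.
 \end{dcases}
$$
\end{theorem}

The second theorem describes the fluctuations in the whole sector where $\HH$ is curved.

\begin{theorem}\label{T_TW}
Let $x,y>0$ satisfy $\kappa<x/y<\kappa^{-1}$. Then for every $s\in\R$
$$
 \lim_{L\to\infty}\PP\left(\frac{\HH(x,y)L-H(Lx,Ly)}{\sigma_{x,y}L^{1/3}}\le s\right)
 =F_{\rm GUE}(s),
$$
where
$$
 \sigma_{x,y}=\frac{(\kappa xy)^{1/6}}{1-\kappa}
 \Bigl(1-\sqrt{\kappa x/y}\Bigr)^{2/3}\Bigl(1-\sqrt{\kappa y/x}\Bigr)^{2/3}.
$$
\end{theorem}

Here $F_{\rm GUE}(s)$ is the Tracy--Widom distribution function \cite{TW94}, the Fredholm
determinant of the Airy kernel on $(s,\infty)$. That kernel equals
$\int_0^\infty\Ai(u+r)\Ai(v+r)\,dr$, so
\begin{equation}\label{eq_F}
 F_{\rm GUE}(s)=\det(1-A_s^2)_{L^2(0,\infty)},\qquad A_s(u,v)=\Ai(s+u+v).
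\end{equation}

Several proofs of these theorems are known. The original one finds Bethe eigenfunctions of the
transfer matrix, sums the transition probabilities by the methods of Tracy and Widom, and converts
nested contour integrals into a Fredholm determinant. Borodin \cite{B} shortened the asymptotic
part. By comparing the moment formulas of Borodin and Petrov \cite{BP} with those of Macdonald
measures, he found an identity between an observable of $h(N,M)$ and an observable of a Schur
measure. Borodin and Olshanski \cite{BO} rephrased it in terms of the Meixner ensemble. Aggarwal,
Borodin and Wheeler \cite[Appendix C]{ABW} derived the identity from a generalization of the
Izergin--Korepin determinant. Gorin and Nicoletti \cite{GN} give a full proof along these lines,
and it is the simplest one known to us. They attach a spectral parameter to each row and column,
evaluate a partition function with the help of the Yang--Baxter equation, expand it in Schur
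polynomials, and analyze the Schur measure by difference operators and contour integrals.

We also pass through Borodin's identity, but we reach it without leaving the homogeneous model. To
each edge $e$ we attach an element $D_e$ of a deformed exterior algebra. The product
$D_{e_1}\cdots D_{e_N}$ along a cut turns out to be the probability that the paths use these edges,
times a fixed element (Theorem \ref{T_product}). This is checked at a single vertex. Sums over
configurations then telescope, and a residue turns the outcome into an $N\times N$ determinant
(Proposition \ref{P_det}). This derivation is the contribution of the article. The rest is linear
algebra and one contour integral, for which a concavity argument supplies all the estimates.

The ingredients have precedents. Writing probabilities as products in a quadratic algebra is the
matrix ansatz of Derrida, Evans, Hakim and Pasquier \cite{DEHP}, made time dependent by Stinchcombe
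and Sch\"utz \cite{SS}. For the six-vertex model it was used by Lazo \cite{La} to find eigenvectors,
and by Yang \cite{Y} to find stationary measures on down-right paths in a strip. Our commutation
rule is the one obeyed by Jing's Hall--Littlewood vertex operators \cite{Ji}. The rational
functions and the cross term in our residue are those of the moment formulas in \cite{BCG,BP}.
Bufetov and Korotkikh \cite{BK} prove such formulas by adding one vertex at a time, extending the
four point relation of \cite{BG}, and our induction has the same shape. The kernel in Theorem
\ref{T_identity} and its Airy limit belong to the theory of Johansson \cite{Jo} and Okounkov
\cite{O}.

No result of these papers is assumed below. Besides \eqref{eq_F}, we use the $q$-binomial theorem,
the Cauchy--Binet formula and its integral form (Andr\'eief's identity), the integral
representation of $\Ai$, and the continuity of Fredholm determinants in the trace norm.

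\section{An algebraic formulation of the model}

We write $[k]=1+\tau+\dots+\tau^{k-1}$ and $[k]!=[1][2]\cdots[k]$, with $[0]!=1$.

\subsection{The algebra}

\begin{definition}
Let $\Alg$ be the unital associative algebra over $\CC$ generated by symbols $\sy f$, which depend
linearly on a rational function $f(z)$, subject to the relations
\begin{align}
 \sy{zf}\sy f&=\tau\sy f\sy{zf}&&\text{for every }f,\label{eq_R1}\\
 \sy f&=0&&\text{if $f$ has no pole at }z=1.\label{eq_R2}
\end{align}
\end{definition}

The algebra is graded by the number of symbols in a word. We allow series with finitely many terms
in each degree, so that every series with constant term $1$ is invertible. Set
$$
 \Ex(f)=\sum_{k\ge0}\frac{\sy f^k}{[k]!}.
$$

\begin{lemma}\label{L_step}
If $g=\dfrac{1-\tau cz}{1-cz}\,f$ for a constant $c$, then $\Ex(g)=\Ex(f)\bigl(1+\sy{g-f}\bigr)$.
\end{lemma}
\noindent{\bf Remark.} This is a form of Sch\"utzenberger's identity for $q$-exponentials
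\cite{Sch}.

\begin{proof}
Put $r=f/(1-cz)$, $A=\sy r$ and $B=-c\sy{zr}$. Then $\sy f=A+B$, $\sy g=A+\tau B$, and
$D:=\sy{g-f}=(\tau-1)B$. By \eqref{eq_R1} we have $BA=\tau AB$, and hence $D\sy g=\tau\sy fD$. It
follows that
$$
 \sy g^k=\sy f^k+[k]\,\sy f^{k-1}D,\qquad k\ge1.
$$
Indeed, this holds for $k=1$, and multiplying the right side by $\sy g$ on the right gives
$\sy f^{k+1}+(1+\tau[k])\sy f^kD$. Now divide by $[k]!$ and sum over $k$.
\end{proof}

\subsection{Faces and edges}

The \emph{face} $(i,j)$, where $i,j\ge0$, is the unit square centered at $(i+\frac12,j+\frac12)$.
We attach to it the function
$$
 f_{i,j}=\alpha^i\beta^j,\qquad \alpha=\frac{1-\tau z}{1-z},\qquad
 \beta=\frac{1-\kappa z}{1-\tau\kappa z}.
$$
Each edge $e$ is crossed by exactly one step between faces that goes right or down. If this step
leads from $(i,j)$ to $(i',j')$, we set $D_e=\sy{f_{i',j'}-f_{i,j}}$. Lemma \ref{L_step} applies to
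a right step with $c=1$ and to a down step with $c=\kappa$. So if any down-right walk from $(i,j)$
to $(i',j')$ crosses the edges $e_1,\dots,e_n$ in this order, then
\begin{equation}\label{eq_walk}
 (1+D_{e_1})\cdots(1+D_{e_n})=\Ex(f_{i,j})^{-1}\,\Ex(f_{i',j'}).
\end{equation}

\begin{lemma}\label{L_vertex}
Let $\leftarrow,\downarrow,\uparrow,\rightarrow$ denote the edges to the left of, below, above and
to the right of a vertex. Then
$$
 D_\uparrow=b_1D_\downarrow+(1-b_2)D_\leftarrow,\qquad
 D_\rightarrow=(1-b_1)D_\downarrow+b_2D_\leftarrow,\qquad
 D_\uparrow D_\rightarrow=D_\leftarrow D_\downarrow.
$$
\end{lemma}
\begin{proof}
Let $f$ be the function of the face southwest of the vertex. Then $D_\uparrow$, $D_\downarrow$,
$D_\leftarrow$ are the symbols of $f\beta(\alpha-1)$, $f(\alpha-1)$, $f(1-\beta)$. After removing
the common factor $f\frac{(1-\tau)z}{(1-z)(1-\tau\kappa z)}$, the first claim reduces to
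$$
 1-\kappa z=b_1(1-\tau\kappa z)+(1-b_2)\kappa(1-z),
$$
which holds because $b_1\tau=b_2$ and $(1-b_2)\kappa=1-b_1$. Next, \eqref{eq_walk} for the two
walks around the vertex gives $(1+D_\uparrow)(1+D_\rightarrow)=(1+D_\leftarrow)(1+D_\downarrow)$.
The part of degree one yields the second claim, and the part of degree two is the third.
\end{proof}

\subsection{Distribution on a cut}

Fix $N,M\ge1$. A \emph{cut} is a down-right walk from the face $(0,M)$ to the face $(N,0)$. Since
paths are conserved at each vertex, exactly $N$ of the edges crossed by a cut are occupied. Let
$\Omega\in\Alg$ be the product, from left to right, of the elements $D_e$ over the $N$ bottom edges
$(i,0)\to(i,1)$.

\begin{theorem}\label{T_product}
For every cut and any $N$ distinct edges $e_1,\dots,e_N$ that it crosses, listed in the order of
crossing,
\begin{equation}\label{eq_product}
 D_{e_1}\cdots D_{e_N}=\PP(e_1,\dots,e_N\text{ are occupied})\cdot\Omega.
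\end{equation}
\end{theorem}
\begin{proof}
Start with the cut through $(0,0)$. The functions $f_{0,j}$ have no pole at $1$, so $D_e=0$ for the
edges on the left boundary. Thus both sides of \eqref{eq_product} vanish unless $e_1,\dots,e_N$ are
the bottom edges, and in that case both equal $\Omega$.

Every other cut is reached by moves over a single vertex. Such a move replaces two consecutive
edges $\leftarrow,\downarrow$ by $\uparrow,\rightarrow$, and the random choice at this vertex is
independent of the configuration on the old cut. Take a list of $N$ edges of the new cut. If it
contains neither new edge, nothing changes. Otherwise let $P(\cdot)$ be the probability in
\eqref{eq_product}, where we display only the members of the list adjacent to the vertex and keep
the others fixed. The definition of the model says that
\begin{gather*}
 P(\uparrow)=b_1P(\downarrow)+(1-b_2)P(\leftarrow),\qquad
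 P(\rightarrow)=(1-b_1)P(\downarrow)+b_2P(\leftarrow),\\
 P(\uparrow,\rightarrow)=P(\leftarrow,\downarrow).
\end{gather*}
By Lemma \ref{L_vertex}, the left side of \eqref{eq_product} obeys the same three rules.
\end{proof}

\section{Observables and determinants}

In this section we turn Theorem \ref{T_product} into a determinantal formula for $h=h(N,M)$. Define
$\varphi_n$ and $\psi_n$ by the Laurent expansions in the annulus $1<|z|<\kappa^{-1}$
$$
 \Phi(z)=\frac{(1+z)^N}{(1+\kappa z)^M}=\sum_{n\in\Z}\varphi_nz^n,\qquad
 \frac1{\Phi(z)}=\sum_{n\in\Z}\psi_nz^{-n}.
$$
Note that $\varphi_n=0$ for $n<0$.

\begin{theorem}\label{T_identity}
There is a random $N$-element set $S\subset\Z_{\ge0}$ such that for all $\zeta\in\CC$
\begin{equation}\label{eq_identity}
 \EE\prod_{a=0}^{h-1}(1+\zeta\tau^a)=\EE\prod_{a\in S}(1+\zeta\tau^a),
\end{equation}
and such that $h^*=\min(\Z_{\ge0}\setminus S)$ satisfies, for all $m\ge1$,
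\begin{equation}\label{eq_gap}
 \PP(h^*\ge m)=\det\Bigl[\delta_{ab}-\sum_{k=0}^{m-1}\varphi_{a-k}\psi_{b-k}\Bigr]_{a,b=0}^{m-1}.
\end{equation}
\end{theorem}
\noindent{\bf Remark.} Formula \eqref{eq_identity} is the homogeneous Schur case of Borodin's
identity \cite[Section 4]{B}. We will not need to identify the law of $S$ with a Schur measure.

\subsection{Two summation formulas}

The first formula is the $q$-binomial theorem,
$$
 \prod_{a=0}^{n-1}(1+\zeta\tau^a)=\sum_{k=0}^n\frac{[n]!}{[k]!\,[n-k]!}\,\tau^{\binom k2}\zeta^k.
$$
In terms of generating series, it states that for any $g$
\begin{equation}\label{eq_binomial}
 \sum_{n\ge0}\frac{\sy g^n}{[n]!}\prod_{a=0}^{n-1}(1+\zeta\tau^a)
 =\Bigl(\sum_{k\ge0}\tau^{\binom k2}\zeta^k\frac{\sy g^k}{[k]!}\Bigr)\Ex(g).
\end{equation}
The second formula is also classical. With $\Delta(z_1,\dots,z_k)=\prod_{i<j}(z_j-z_i)$, it reads
\begin{equation}\label{eq_sym}
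 \sum_{\pi\in\mathfrak S_k}\operatorname{sgn}(\pi)\prod_{i<j}(z_{\pi(j)}-\tau z_{\pi(i)})
 =[k]!\,\Delta(z_1,\dots,z_k).
\end{equation}
To check it, note that the left side is antisymmetric of degree $\binom k2$, hence a constant
multiple of $\Delta$. At $z_i=\tau^{-i}$ only the identity permutation contributes, so the constant
is $\prod_{i<j}[j-i+1]/[j-i]=[k]!$.

\subsection{A determinant for the height function}

Put $f=f_{N,0}=\alpha^N$ and $g=f_{N,M}=\alpha^N\beta^M$. In this section $\oint$ denotes
$\frac1{2\pi\ii}$ times the integral over a small positively oriented circle around $1$. Define a
linear functional on the degree $N$ part of $\Alg$ by
$$
 \ell\bigl(\sy{r_1}\cdots\sy{r_N}\bigr)=\oint\cdots\oint\Delta(z_1,\dots,z_N)
 \prod_{i<j}(z_j-\tau z_i)\prod_{i=1}^Nr_i(z_i)\,dz_i.
$$
This respects \eqref{eq_R2}, because the integral vanishes when some $r_i$ has no pole at $1$. It
also respects \eqref{eq_R1}. Indeed, placing $\sy{zr}\sy r-\tau\sy r\sy{zr}$ in positions $i,i+1$
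produces the factor $(z_i-\tau z_{i+1})r(z_i)r(z_{i+1})$, whose product with $z_{i+1}-\tau z_i$ is
symmetric in $z_i,z_{i+1}$. Because of $\Delta$, the whole integrand is then antisymmetric in these
two variables, and the integral is zero.

\begin{proposition}\label{P_det}
We have
\begin{equation}\label{eq_det}
 \ell(\Omega)\cdot\EE\prod_{a=0}^{h-1}(1+\zeta\tau^a)
 =\det\Bigl[\oint z^{i+j}\bigl(f(z)+\zeta\tau^jg(z)\bigr)dz\Bigr]_{i,j=0}^{N-1}.
\end{equation}
\end{proposition}
\begin{proof}
Use the cut through the face $(N,M)$. By \eqref{eq_walk} and \eqref{eq_R2}, the product of the
factors $1+D_e$ equals $\Ex(g)$ along its top side and $\Ex(g)^{-1}\Ex(f)$ along its right side.
The number of occupied edges on the top side is $h$. Therefore, by Theorem \ref{T_product},
$\PP(h=n)\,\Omega$ is the degree $N$ part of $\frac{\sy g^n}{[n]!}\Ex(g)^{-1}\Ex(f)$. Summing over
$n$ with the help of \eqref{eq_binomial}, we obtain
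\begin{equation}\label{eq_sum}
 \Omega\cdot\EE\prod_{a=0}^{h-1}(1+\zeta\tau^a)
 =\sum_{k=0}^N\zeta^k\tau^{\binom k2}\frac{\sy g^k\sy f^{N-k}}{[k]!\,[N-k]!}.
\end{equation}
Apply $\ell$, and in the $k$th term average the integrand over the permutations of
$z_1,\dots,z_k$ and of $z_{k+1},\dots,z_N$. By \eqref{eq_sym}, the coefficient of $\zeta^k$ becomes
\begin{multline}\label{eq_coefficient}
 \frac1{k!\,(N-k)!}\oint\cdots\oint\Delta(z_1,\dots,z_N)\,
 \Delta(\tau z_1,\dots,\tau z_k,z_{k+1},\dots,z_N)\\
 \times\prod_{i\le k}g(z_i)\prod_{i>k}f(z_i)\,dz_1\cdots dz_N.
\end{multline}
On the other hand, by Andr\'eief's identity the right side of \eqref{eq_det} equals
$$
 \frac1{N!}\oint\cdots\oint\Delta(z_1,\dots,z_N)
 \det\bigl[f(z_i)z_i^{j-1}+\zeta g(z_i)(\tau z_i)^{j-1}\bigr]_{i,j=1}^N\,dz_1\cdots dz_N.
$$
Expand this determinant by linearity in each row. The $\binom Nk$ terms containing $\zeta^k$ have
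equal integrals, as one sees by relabeling the variables. So the coefficient of $\zeta^k$ is again
\eqref{eq_coefficient}.
\end{proof}

\subsection{Proof of Theorem \ref{T_identity}}

We identify a function $v$ holomorphic in $|z|<\kappa^{-1}$ with the column of its Taylor
coefficients, indexed by $a\ge0$. Consider three matrices:
\begin{itemize}
\item $V$ has the $N$ columns $v_j=z^j(1-\kappa z)^{-M}$, $0\le j<N$;
\item $T=\operatorname{diag}(\tau^a)$, so that $(Tv)(z)=v(\tau z)$;
\item $U=[a^i]$ has $N$ rows, $0\le i<N$, so that $Uv$ lists the values of $(z\frac d{dz})^iv$ at
$1$.
\end{itemize}
Thus $Uv=0$ exactly when $v$ vanishes to order at least $N$ at $1$. No nonzero combination of the
$v_j$ does so, and hence $UV$ is invertible.

The $(i,j)$ entry in \eqref{eq_det} equals $\lambda_i((1+\zeta T)v_j)$, where
$$
 \lambda_i(v)=\oint z^i\,\frac{(1-\tau z)^N(1-\kappa z)^M}{(1-z)^N}\,v(z)\,dz.
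$$
The numbers $\lambda_0(v),\dots,\lambda_{N-1}(v)$ all vanish exactly when $v/(1-z)^N$ has no pole
at $1$, that is, when $Uv=0$. So they form the vector $CUv$ for a fixed invertible matrix $C$.
Dividing \eqref{eq_det} by its value at $\zeta=0$, which is $\det(CUV)\ne0$, we get
\begin{equation}\label{eq_ratio}
 \EE\prod_{a=0}^{h-1}(1+\zeta\tau^a)=\frac{\det(U(1+\zeta T)V)}{\det(UV)}.
\end{equation}

For an $N$-element set $I\subset\Z_{\ge0}$, let $U_I$ and $V_I$ be the corresponding $N\times N$
minors. The minor $U_I$ is a positive Vandermonde determinant. Also $V_I\ge0$. Indeed, $V$ consists
of the first $N$ columns of the $M$th power of the matrix $[\kappa^{a-b}\mathbf 1_{a\ge b}]$, and
each minor of $[\mathbf 1_{a\ge b}]$ is $0$ or $1$ (subtract from each row the preceding one). By
the Cauchy--Binet formula, $\PP(S=I)=U_IV_I/\det(UV)$ is therefore a probability distribution, and
\begin{equation}\label{eq_CB}
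 \EE\prod_{a\in S}(1+F_a)=\frac{\det(U(1+F)V)}{\det(UV)}
\end{equation}
for every bounded diagonal matrix $F=\operatorname{diag}(F_a)$. All sums converge absolutely, since
the columns of $V$ decay exponentially. The choice $F=\zeta T$, together with \eqref{eq_ratio},
proves \eqref{eq_identity}.

Now take $F_a=t\mathbf 1_{a<m}$. Since $\det(1+AB)=\det(1+BA)$, the right side of \eqref{eq_CB}
equals $\det[\delta_{ab}+t\Pi_{ab}]_{a,b<m}$, where $\Pi=V(UV)^{-1}U$. Comparing the coefficients
of $t^m$ gives
$$
 \PP(h^*\ge m)=\det[\Pi_{ab}]_{a,b<m}.
$$
The matrix $\Pi$ is the projection onto the span of the $v_j$ along the kernel of $U$. To compute
it, divide the polynomial $z^b(1-\kappa z)^M$ by $(1-z)^N$, with quotient $Q$ and remainder $R$.
Then
$$
 z^b=Q(z)\Phi(-z)+R(z)(1-\kappa z)^{-M}.
$$
The first term lies in the kernel of $U$ and the second in the span of the $v_j$, so
$\Pi z^b=z^b-Q(z)\Phi(-z)$. Moreover $Q$ is the polynomial part of $z^b/\Phi(-z)$ at infinity, that
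is, $Q=\sum_{k\ge0}(-1)^{b-k}\psi_{b-k}z^k$. Hence
$$
 \Pi_{ab}=\delta_{ab}-(-1)^{a+b}\sum_{k\ge0}\varphi_{a-k}\psi_{b-k}.
$$
Only $k\le a$ contribute, and the signs do not affect the determinant. This proves
\eqref{eq_gap}. \qed

\section{Asymptotics}

Throughout this section $N,M\to\infty$ in such a way that $N/M$ converges to a point of
$(\kappa,\kappa^{-1})$. We write $\mu=\HH(N,M)$ and $\sigma=\sigma_{N,M}$. These numbers are
positive, of order $M$ and $M^{1/3}$ respectively.

\begin{theorem}\label{T_asymptotics}
If the integers $m=m(N,M)$ satisfy $(\mu-m)/\sigma\to s\in\R$, then
$\PP(h\ge m)\to F_{\rm GUE}(s)$.
\end{theorem}

The following lemma lets us replace $h$ by $h^*$. The idea is that of \cite[Section 5]{B}.

\begin{lemma}\label{L_compare}
For all integers $m$ and $r\ge1$, with $\varepsilon_r=\tau^r/(1-\tau)$,
$$
 \PP(h^*\ge m+2r)-2\varepsilon_r\le\PP(h\ge m)\le\PP(h^*\ge m-2r)+2\varepsilon_r.
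$$
\end{lemma}
\begin{proof}
For a nonempty $J\subset\Z_{\ge0}$ put $\Theta_n(J)=\prod_{a\in J}(1+\tau^{a-n})^{-1}\in[0,1]$.
This product is at least $1-\sum_{a\in J}\tau^{a-n}$ and at most its first factor. Therefore
$$
 \mathbf 1_{\min J\ge n+r}-\varepsilon_r\le\Theta_n(J)\le\mathbf 1_{\min J\ge n-r}+\varepsilon_r.
$$
Set $\zeta=\tau^{-n}$ in \eqref{eq_identity} and divide by $\prod_{a\ge0}(1+\zeta\tau^a)$. The
result is $\EE\,\Theta_n(\Z_{\ge h})=\EE\,\Theta_n(\Z_{\ge0}\setminus S)$. Taking $n=m+r$ and
$n=m-r$ gives the two inequalities.
\end{proof}

All of the analysis is contained in the next proposition. Let $\theta=\sqrt{\kappa M/N}$, which
converges to a point of $(\kappa,1)$, and define $\rho>0$ by $\frac{1+\kappa\rho}{1+\rho}=\theta$.
For $n\in\Z$ put
$$
 \hat\varphi_n=\frac{\sigma\rho^n}{\Phi(\rho)}\,\varphi_n,\qquad
 \hat\psi_n=\frac{\sigma\Phi(\rho)}{\rho^n}\,\psi_n,\qquad t_n=\frac{\mu-n}\sigma.
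$$

\begin{proposition}\label{P_Airy}
If $n=n(N,M)$ satisfies $t_n\to t\in\R$, then $\hat\varphi_n\to\Ai(t)$ and $\hat\psi_n\to\Ai(t)$.
Moreover, for each $t_*\in\R$ there is a constant $C$ such that for all large $M$
$$
 |\hat\varphi_n|+|\hat\psi_n|\le Ce^{-t_n/2}\qquad\text{whenever }t_n\ge t_*.
$$
\end{proposition}

We postpone its proof to Section \ref{S_Airy}.

\begin{proof}[Proof of Theorem \ref{T_asymptotics}]
Conjugate the matrix in \eqref{eq_gap} by $\operatorname{diag}(\rho^a)$ and put $a=m-1-i$,
$b=m-1-j$. This gives $\PP(h^*\ge m)=\det(1-AB)$ with the $m\times m$ matrices
$$
 A_{ik}=\sigma^{-1}\hat\varphi_{m-1-i-k},\qquad B_{kj}=\sigma^{-1}\hat\psi_{m-1-k-j}.
$$
Identify the $i$th basis vector with the unit vector
$\sqrt\sigma\,\mathbf 1_{[i/\sigma,(i+1)/\sigma)}$ of $L^2(0,\infty)$. Then $A$ becomes the
operator with kernel $\hat\varphi_{m-1-\lfloor\sigma u\rfloor-\lfloor\sigma v\rfloor}$ on
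$[0,m/\sigma)^2$ and zero elsewhere, and similarly for $B$. Note that $m/\sigma\to\infty$. By
Proposition \ref{P_Airy}, both kernels converge pointwise to $\Ai(s+u+v)$ and are bounded by a
constant times $e^{-(u+v)/2}$. So $A$ and $B$ converge to $A_s$ in the Hilbert--Schmidt norm, and
$AB\to A_s^2$ in the trace norm. By \eqref{eq_F}, $\PP(h^*\ge m)\to F_{\rm GUE}(s)$.

For fixed $r$ the same limit holds with $m\pm2r$ in place of $m$. Apply Lemma \ref{L_compare} and
let $r\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{P_Airy}}\label{S_Airy}

It is enough to treat $\hat\psi_n$. To see this, mark with a tilde the quantities obtained by
exchanging $N$ and $M$. Then $\tilde\theta=\kappa/\theta$, $\tilde\rho=1/(\kappa\rho)$,
$\tilde\mu=\mu+M-N$, $\tilde\sigma=\sigma$, and
$\Phi(z)=\kappa^{-M}z^{N-M}/\tilde\Phi\bigl(\frac1{\kappa z}\bigr)$. Comparing coefficients, we find
that $\hat\varphi_n$ and $t_n$ are the quantities $\hat\psi_{n+M-N}$ and $t_{n+M-N}$ of the
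exchanged pair.

\smallskip
\emph{The critical point.} With principal branches of the logarithms, put
$$
 G(z)=-N\ln\frac{1+z}{1+\rho}+M\ln\frac{1+\kappa z}{1+\kappa\rho}+\mu\ln\frac z\rho.
$$
Let $p=\frac\rho{1+\rho}=\frac{1-\theta}{1-\kappa}$ and $q=\frac{\kappa\rho}{1+\kappa\rho}$. We have
$q=\kappa p/\theta$, $1-q=(1-p)/\theta$ and $\kappa M=\theta^2N$. Hence the first three derivatives
of $w\mapsto G(\rho e^w)$ at $w=0$ are
\begin{gather*}
 \mu-Np+Mq=\mu-\frac{N(1-\theta)^2}{1-\kappa}=0,\qquad\quad -Np(1-p)+Mq(1-q)=0,\\
 2Np(1-p)(p-q)=\frac{2N\theta(1-\theta)^2(1-\kappa/\theta)^2}{(1-\kappa)^3}=2\sigma^3.
\end{gather*}
Since $\rho$ converges to a positive number, uniformly for small $w$ we have
\begin{equation}\label{eq_Taylor}
 G(\rho e^w)=\sigma^3w^3/3+O(M|w|^4).
\end{equation}

\smallskip
\emph{The contour.} The coefficient $\psi_n$ is $\frac1{2\pi\ii}$ times the integral of
$z^{n-1}/\Phi(z)$ over any positively oriented circle enclosing $0$ and $-1$. We choose the circle
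centered at $-1$ given by
$$
 1+z=(1+\rho)e^{p\xi/\sigma},\qquad \xi=1+\ii\eta,\qquad |\eta|\le\pi\sigma/p.
$$
Then
\begin{equation}\label{eq_integral}
 \hat\psi_n=\frac1{2\pi}\int_{-\pi\sigma/p}^{\pi\sigma/p}
 \exp\bigl(G(z)-t_n\,\sigma\ln(z/\rho)\bigr)\,\frac{p(1+z)}z\,d\eta.
\end{equation}
As $(1+\rho)p=\rho$, we have $\sigma\ln(z/\rho)\to\xi$ and $p(1+z)/z\to1$, and \eqref{eq_Taylor}
gives $G(z)\to\xi^3/3$. These limits are locally uniform in $\xi\in\CC$. If $t_n\to t$, the
integrand of \eqref{eq_integral} therefore converges pointwise to that of
$$
 \Ai(t)=\frac1{2\pi}\int_\R e^{\xi^3/3-t\xi}\,d\eta.
$$

\smallskip
\emph{The bound.} On our circle $|1+z|$ is constant, while $|z|^2=|(1+z)-1|^2$ and
$|1+\kappa z|^2=|1-\kappa+\kappa(1+z)|^2$ are affine functions of
$$
 c=(\sigma/p)^2\bigl(1-\cos(p\eta/\sigma)\bigr)\ge2\eta^2/\pi^2.
$$
Since $M$ and $\mu$ are positive, $\Re G$ is a \emph{concave} function of $c$, and so it lies below
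its tangent at $c=0$. Its value at $c=0$ tends to $1/3$. Because $c\sim\eta^2/2$ as $\eta\to0$, its
slope there equals $\partial_\eta^2\Re G|_{\eta=0}$. This tends to
$\partial_\eta^2\Re(\xi^3/3)=-2$, since locally uniform convergence of holomorphic functions passes
to derivatives. Consequently, for large $M$ and on the entire circle,
$$
 \Re G\le1-c\le1-2\eta^2/\pi^2.
$$
On the circle we also have $|z|\ge|1+z|-1\ge\rho(1+1/\sigma)$ and
$|z-\rho|\le e^{p/\sigma}\rho|\xi|/\sigma$. For large $M$ these imply
$$
 \tfrac12\le\sigma\ln|z/\rho|\le2|\xi|,\qquad |p(1+z)/z|\le p(1+1/\rho)=1.
$$
Thus for $t_n\ge t_*$ the modulus of the integrand in \eqref{eq_integral} is at most
$$
 e^{-(t_n-t_*)/2}\,\exp\bigl(1-2\eta^2/\pi^2+2|t_*|\,|\xi|\bigr).
$$
The second factor is integrable over $\eta\in\R$. This proves the bound in the proposition, and
the limit follows by dominated convergence. \qed

\section{Proofs of Theorem \ref{T_LLN} and Theorem \ref{T_TW}}

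Take $N=\lfloor Lx\rfloor$ and $M=\lceil Ly\rceil-1$, so that $H(Lx,Ly)=h(N,M)$.

Suppose first that $\kappa<x/y<\kappa^{-1}$. In this sector $\HH(x,y)$ and $\sigma_{x,y}$ are smooth
and homogeneous, of degrees $1$ and $1/3$. Hence $\mu=\HH(x,y)L+O(1)$ and
$\sigma\sim\sigma_{x,y}L^{1/3}$. Theorem \ref{T_asymptotics} with
$m=\lceil\HH(x,y)L-s\sigma_{x,y}L^{1/3}\rceil$ is then exactly Theorem \ref{T_TW}. Theorem
\ref{T_LLN} inside the sector follows at once.

For the remaining directions we use two deterministic facts. First, $h(N+1,M)-h(N,M)$ is $0$ or
$1$. Second, $h(N,M)\ge N-M$, because at most $M$ paths leave the rectangle through its right side.
Choose $x'$ with $\kappa<x'/y<\kappa^{-1}$ and put $N'=\lfloor Lx'\rfloor$. Then
\begin{align*}
 &0\le h(N,M)\le h(N',M)&&\text{if }x\le\kappa y,\\
 &0\le h(N,M)-(N-M)\le h(N',M)-(N'-M)&&\text{if }x\ge y/\kappa.
\end{align*}
After division by $L$, the right sides converge in probability to $\HH(x',y)$ and
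$\HH(x',y)-(x'-y)$. The first of these tends to $0$ as $x'\downarrow\kappa y$, and the second tends
to $0$ as $x'\uparrow y/\kappa$. This completes the proof of Theorem \ref{T_LLN}. \qed

\end{document}
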